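\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{The Space of Integrable Boundary States and Non-maximal Giant Gravitons in ABJM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $SU(4)$ content of the full space of integrable boundary states of the alternating spin chain of ABJM theory, for every length $2L$ and without any ansatz for the state. For the achiral condition each multiplicity is a product of two ballot numbers, and there are $\binom{L}{\lfloor L/2\rfloor}\binom{L+1}{\lfloor (L+1)/2\rfloor}$ multiplets in all. For the chiral condition the multiplets are counted by sequences of dominoes. We then prove that the boundary state of two non-maximal giant gravitons is integrable if and only if $L\le3$. For every $L\ge4$ and every non-maximal size, some zero-momentum operator with unpaired Bethe roots has a non-zero structure constant in the twisted-translated frame. This disproves the selection rule conjectured for these structure constants.
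\end{abstract}

\end{frontmatter}

\section{Introduction}

In planar $\mathcal N=4$ SYM, the three-point function of two determinants and a single-trace operator is the overlap of a Bethe state with a matrix product state (MPS) \cite{JKV}. The same description applies in ABJM theory \cite{CMKZ,YJKW}, whose two-loop scalar sector is an alternating $SU(4)$ spin chain \cite{MZ,BR}. Exact overlap formulas are expected when the boundary state is integrable in the sense of \cite{PPV}. In the ABJM chain this condition has an achiral and a chiral version \cite{GB}.

Many solutions are known. Yang \cite{Yang} proved the achiral condition for every MPS built from commuting matrices, which includes the maximal giant graviton. Other achiral states come from $K$ matrices \cite{Gombor21,GK,Gombor24} and from single-trace correlators \cite{WY}. Chiral states were constructed in \cite{LW,LBSW}, and the $KT$-relations for blocks of up to four sites were analysed in \cite{BYS}. All these works start from an ansatz. To our knowledge the size of the whole solution space has not been determined. The closest results concern $SU(2)$ chains. There, parity-invariant states were counted using the string hypothesis \cite{AC}, and a basis of integrable states was proposed for a twisted chain \cite{EGR}.

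The status of non-maximal giant gravitons is also unsettled. It was conjectured in \cite{YJKW} that their structure constants obey the same pairing rule as those of maximal giants. Ref.~\cite{Yang} argued that their boundary state is not integrable, using one numerical Bethe solution at $L=3$ and a rotated MPS. That solution has $K_u\ne K_v$, so it does not contribute to the structure constants of \cite{YJKW} and does not test their selection rule.

This paper addresses both questions. Theorems~\ref{thm:achiral} and~\ref{thm:chiral} give the multiplicity of every $SU(4)$ representation in the spaces of achiral and chiral integrable states. The commuting MPS of \cite{Yang} account for $L+1$ of the achiral multiplets, whereas the total number grows like $4^L/L$. Theorem~\ref{thm:giant} decides the integrability of the giant graviton state for all lengths and sizes, and shows that the failure is visible in the structure constants themselves. None of the proofs uses the string hypothesis or assumes that Bethe solutions are regular.

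The main external input is a theorem of Mukhin, Tarasov and Varchenko on chains of fundamental sites \cite{MTV}. The idea of following eigenvectors to a limit where they are labelled by branching rules is taken from the Gaudin model \cite{CFR,White,HKRW}. Section 2 states the selection rules and shows that a transfer matrix eigenvalue determines its multiplet. Sections 3 and 4 count the achiral and chiral states. Section 5 treats giant gravitons, and section 6 concludes. The appendix works out short chains.

\section{Selection Rules}

Each site carries $V=\mathbb C^4$ or its dual $V^*$. Let $P$ be the permutation, and let $K=|\delta\rangle\langle\delta|$ with $|\delta\rangle=\sum_C|C\bar C\rangle$. Define
\begin{equation}
S_{jk}=\begin{cases}P_{jk}&\text{if $j,k$ have the same type,}\\ 2-K_{jk}&\text{if they have opposite types.}\end{cases}
\end{equation}
This operator is Hermitian, and its square is $1$ or $4$. We allow $n$ sites of arbitrary types with \emph{real} inhomogeneities $\xi_k$. With an auxiliary space $0$ of type $V$, put
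\begin{equation}\label{tau}
R_k(u)=u-i\xi_k+S_{0k},\qquad T(u)=R_1(u)\cdots R_n(u),\qquad \tau(u)=\tr_0T(u).
\end{equation}
The ABJM chain has $n=2L$ and $\xi=0$, with $V$ on odd sites and $V^*$ on even sites. In that case $\tau$ is the transfer matrix of \cite{Yang} up to a factor $(-1)^L$, and the second transfer matrix is $\bar\tau(-u-2)=\tau(u^*)^\dagger$. The two integrability conditions are
\begin{align}
\text{achiral:}\quad&\tau(u)|\Psi\rangle=\tau(-u-2)|\Psi\rangle,\label{achiral}\\
\text{chiral:}\quad&\tau(u)|\Psi\rangle=\bar\tau(-u-2)|\Psi\rangle,\label{chiral}
\end{align}
for all $u$. Without a qualifier, ``integrable'' means achiral.

A Bethe state with roots $(\mathbf u,\mathbf w,\mathbf v)$ has $\mathfrak{gl}_4$ highest weight
\begin{equation}
\lambda=(L-K_u,\;K_u-K_w,\;K_w-K_v,\;K_v-L).
\end{equation}
In the Bethe ansatz formula for the eigenvalue $\Lambda(u)$ of $\tau(u)$, the replacement $u\to-u-2$ has the same effect as $(\mathbf u,\mathbf w,\mathbf v)\to(-\mathbf v,-\mathbf w,-\mathbf u)$ \cite{Yang}. The root pairing $\mathbf u=-\mathbf v$, $\mathbf w=-\mathbf w$ therefore gives
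\begin{equation}\label{paired}
\Lambda(u)=\Lambda(-u-2).
\end{equation}
We call an eigenstate \emph{paired} if it satisfies \eqref{paired}. This definition also covers singular solutions.

\begin{lemma}\label{lem}
For any types and any real $\xi$, the operators $\tau(u)$ are normal, and each of their joint eigenspaces is an irreducible $\mathfrak{gl}_4$ module.
\end{lemma}

We call these eigenspaces \emph{multiplets}. By the lemma, the solution space of \eqref{achiral} is the direct sum of the paired multiplets. A bra is integrable exactly when it vanishes on all unpaired multiplets.

\subsection{Proof of Lemma \ref{lem}}

Let $\tau_r(u)$, $r=1,\dots,4$, be the transfer matrices with auxiliary spaces $\wedge^rV$. They generate the Bethe algebra $\mathcal A$, which is commutative and commutes with $\mathfrak{gl}_4$. We use the following result \cite[Prop.~3.5, Thms.~4.5 and 6.3]{MTV}.

\begin{quote}
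Consider the chain with monodromy $(u-b_1+P_{01})\cdots(u-b_m+P_{0m})$, where $b_j\in\mathbb C$ and $b_j\neq b_k+1$ for $j<k$. The Bethe algebra acts on the highest weight vectors of weight $\lambda$ as the regular representation of a finite-dimensional algebra of the form $\mathbb C[x_1,\dots,x_m]/(f_1,\dots,f_m)$. The eigenvalues of the $\tau_r$ determine $\lambda$.
\end{quote}

An algebra of this form is Frobenius, so the eigenspaces in its regular representation are one-dimensional. Hence, in such a chain, two highest weight eigenvectors with the same eigenvalues are proportional. We transfer this property to our chain in three steps.

\medskip
\noindent\textbf{1. The eigenvalue of $\tau$ determines those of all $\tau_r$.}
The operator $\tau_4$ is a scalar. Up to a scalar factor and a shift of $u$, $\tau_3$ equals $\tr_0T(u)^{-1}$. Since $R_k(u)^{-1}\propto R_k(-u^*)^\dagger$, this trace is proportional to $\tau(-u^*)^\dagger$. So $\tau^\dagger\in\mathcal A$, the operators $\tau(u)$ are normal, and $\Lambda$ fixes the eigenvalue of $\tau_3$.

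For $\tau_2$ we use fusion. On two auxiliary spaces, the product of $R_k(u)$ and $R_k(u-1)$ preserves $\wedge^2V$. Put $w=u-i\xi_k$. The diagonal blocks on $\mathrm{Sym}^2V$ and $\wedge^2V$ are divisible by $w$ and $w-1$, respectively, for a site $V$. For a site $V^*$ they are divisible by $w+1$ and $w+2$. Therefore
\begin{equation}
\tau(u)\tau(u-1)=f_+(u)\,\tau_+(u)+f_-(u)\,\tau_2(u).
\end{equation}
Here $f_\pm$ are the products of these linear factors, $\tau_+$ is a polynomial, and $\tau_2=6u^n+O(u^{n-1})$ is a polynomial. The zeros of $f_+$ have real part $0$ or $-1$, and those of $f_-$ have real part $1$ or $-2$. Thus $f_-$ is invertible modulo $f_+$, which has degree $n$, and $\Lambda$ fixes the eigenvalue of $\tau_2$.

\medskip
\noindent\textbf{2. The entries of $T(u)$ act irreducibly.}
This is the usual reconstruction of local operators \cite{MT}. Let $\epsilon_p=1$ for a site $V$ and $\epsilon_p=-1$ for a site $V^*$. At $u_p=i\xi_p+\epsilon_p-1$ the factor $R_p$ equals $P_{0p}$ or $-K_{0p}$. Taking the trace gives
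\begin{equation}\label{Z}
Z_p:=\tau(u_p)=\epsilon_p\prod_{k\ne p}\bigl(i(\xi_p-\xi_k)+\epsilon_pS_{pk}\bigr).
\end{equation}
The product is in cyclic order starting at $p+1$, reversed if $\epsilon_p=-1$. Every factor is invertible.

The entries of $T(u_1)$ are $Z_1e_{BA}$ if site 1 is $V$, and $e_{AB}Z_1$ if it is $V^*$, where $e_{AB}$ are the matrix units on site 1. So the algebra generated by the entries of $T$ contains all operators on site 1. It then contains the entries of $R_1^{-1}T=R_2\cdots R_n$. By induction it contains all operators on the chain.

\medskip
\noindent\textbf{3. Embedding in a fundamental chain.}
Three fundamental sites with $b=i\xi-1,\ i\xi,\ i\xi+1$ have the invariant subspace $\wedge^3V\cong V^*$. With $w=u-i\xi$, their monodromy restricts there to $w(w-1)(w+2-K)$. Up to a scalar factor in $T$, our chain is therefore a submodule of a fundamental chain.

Let $W(\xi)$ be that fundamental chain with its sites sorted by increasing $\mathrm{Re}\,b$. It satisfies the hypothesis of \cite{MTV}. If the $\xi_k$ are distinct, sorting only exchanges sites with $b-b'\notin\mathbb R$. The $R$ matrices that perform these exchanges are invertible, so our chain embeds in $W(\xi)$.

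For general $\xi$, take a sequence of distinct inhomogeneities converging to it. Along a subsequence the embedded subspaces converge in the Grassmannian, and the limit is a submodule of $W(\xi)$. Every word in the entries of $T$ has the same trace on this submodule as on our chain. Our chain is irreducible by step 2, so the two modules are isomorphic.

\medskip
A joint eigenspace of $\tau$ is an eigenspace of $\mathcal A$ by step 1. By step 3 it contains a single highest weight line, so it is irreducible. \qed

\section{Integrable Boundary States}

Let $d_L(x)$ be the multiplicity of the $x$-dimensional representation of $SU(2)$ in $(\mathbb C^2)^{\otimes L}$. It is the ballot number
\begin{equation}
d_L(x)=\frac{x}{L+1}\binom{L+1}{\frac12(L+1-x)},
\end{equation}
which is zero unless $L+1-x$ is even and non-negative.

\begin{theorem}\label{thm:achiral}
The solution space of \eqref{achiral} on the ABJM chain of length $2L$ contains only highest weights $\lambda=(a,b,-b,-a)$ with $a\ge b\ge0$. The multiplicity of this weight is
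\begin{equation}\label{count}
n_L(a,b)=d_L(x)\,d_{L+1}(y)+d_L(y)\,d_{L+1}(x),
\end{equation}
where $x=a+b+2$ and $y=a-b+1$. The total number of multiplets is
\begin{equation}\label{total}
\sum_{a,b}n_L(a,b)=\binom{L}{\lfloor L/2\rfloor}\binom{L+1}{\lfloor (L+1)/2\rfloor}.
\end{equation}
\end{theorem}

Since $x$ and $y$ have opposite parity, at most one term of \eqref{count} is non-zero. In terms of magnon numbers, $x=L-K_w+2$ and $y=L-2K_u+K_w+1$. Each multiplet has dimension $x^2y^2(x^2-y^2)/12$, so the solution space has dimension $16,\ 136,\ 1036,\ 6700$ for $L=1,2,3,4$. For comparison, the commuting MPS of \cite{Yang} span $\mathrm{Sym}^LV\otimes\mathrm{Sym}^LV^*$, which consists of $L+1$ multiplets.

\subsection{Proof of Theorem \ref{thm:achiral}}

\textbf{Main idea}: A multiplet is paired exactly when a reflection of the chain maps it to itself. By Lemma~\ref{lem}, multiplets cannot merge as real inhomogeneities vary, so the number of invariant ones stays constant. Sending the inhomogeneities of two mirror sites to $\pm\infty$ removes those sites and gives a recursion in $L$.

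\medskip
\noindent\textbf{1. The reflection.}
Consider chains in which sites $k$ and $n+1-k$ have opposite types and opposite $\xi$. Let $\Pi$ exchange the labels on each such pair of sites. Transposition in the auxiliary space reverses the product in \eqref{tau} and interchanges $P$ and $K$. Moreover $\Pi R_k(u)^{t_0}\Pi=-R_{n+1-k}(-u-2)$. Since $n$ is even,
\begin{equation}
\Pi\,\tau(u)\,\Pi=\tau(-u-2).
\end{equation}
Thus $\Pi$ permutes the multiplets, and by Lemma~\ref{lem} it fixes exactly the paired ones. It sends $\lambda$ to $\lambda^*=(-\lambda_4,\dots,-\lambda_1)$. An invariant multiplet therefore has $\lambda=(a,b,-b,-a)$.

\medskip
\noindent\textbf{2. Continuity.}
Suppose that Hermitian elements $A\in\mathcal A$ depend continuously on a parameter. Suppose also that at one value, or in a limit, $A$ has simple spectrum on the highest weight vectors of each weight. Near that value the eigenlines of $A$ vary continuously, and they are the highest weight lines of the multiplets. The permutation of multiplets induced by the fixed operator $\Pi$ is then locally constant.

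By Lemma~\ref{lem} such an $A$ exists near every real $\xi$. The reflection-symmetric $\xi$ form a connected set, so the number of invariant multiplets of weight $\lambda$ does not depend on $\xi$.

\medskip
\noindent\textbf{3. Removing two sites.}
Choose mirror sites $p,p'$ and let $\xi_p=-\xi_{p'}=\rho\to\infty$, with all other $\xi_k=0$. Let $\hat\tau$ be the transfer matrix of the chain with $p$ and $p'$ deleted, and put $X_p=\sum_{k\ne p,p'}S_{pk}$. Then $\rho^{-2}\tau(u)\to\hat\tau(u)$, and \eqref{Z} gives
\begin{equation}
Z_p\propto1+\frac{\epsilon_p}{i\rho}\Bigl(X_p+\tfrac12S_{pp'}\Bigr)+O(\rho^{-2}).
\end{equation}
The same formula holds with $p\leftrightarrow p'$ and $\rho\to-\rho$. So $\mathcal A$ contains elements that converge to $\hat\tau(u)$ and to
\begin{equation}
G=X_p-X_{p'},\qquad \Pi G\Pi=-G.
\end{equation}

An eigenspace of $\hat\tau$ is the product of the two deleted sites with a multiplet $\mathcal M$ of the shorter chain, of highest weight $\mu$ say. Let $E$ be the multiplicity space of $\lambda$ in this product. Up to additive constants, $X_p$, $X_{p'}$ and $S_{pp'}$ are the mixed terms of the quadratic Casimir. This has two consequences:
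\begin{itemize}
\item[(a)] $X_p+X_{p'}+S_{pp'}$ is a scalar on $E$.
\item[(b)] If $p$ has type $V$, then $X_p=\mu_i-i+\mathrm{const}$ on the component $\mu+e_i$ of $V\otimes\mathcal M$, where $e_i$ is the $i$th unit weight. These eigenvalues are distinct.
\end{itemize}
We show next that $G$ has simple spectrum on every $E$. Step 2 then labels the multiplets at large $\rho$ by triples $(\mathcal M,\lambda,g)$, where $g$ is the eigenvalue of $G$. The reflection acts by
\begin{equation}\label{action}
(\mathcal M,\lambda,g)\mapsto(\Pi\mathcal M,\lambda^*,-g).
\end{equation}

\noindent\textbf{4. The recursion.}
Take $p$ of type $V$ and $p'$ of type $V^*$. If $\lambda\ne\mu$, then $\dim E=1$ when $\lambda=\mu+e_i-e_j$ is dominant, and $E=0$ otherwise.

If $\lambda=\mu$, then $E\cong\mathrm{End}_{\mathfrak{gl}_4}(V\otimes\mathcal M)$. Its dimension $r$ is the number of distinct entries of $\mu$. The projectors onto the components $\mu+e_i$ form a basis of $E$ that diagonalises $X_p$. On $E$ the operator $K_{pp'}$ has rank one, say $K_{pp'}=|\eta\rangle\langle\eta|$. The vector $\eta$ is proportional to the identity endomorphism, so none of its components in this basis vanishes. By (a),
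\begin{equation}
G=2X_p-|\eta\rangle\langle\eta|+\mathrm{const}.
\end{equation}
A degenerate eigenspace of $G$ would contain a non-zero vector orthogonal to $\eta$. That vector would be an eigenvector of $X_p$, hence by (b) a multiple of a basis vector, which is impossible. So $G$ has simple spectrum on $E$.

We now count the fixed points of \eqref{action}. They require $\Pi\mathcal M=\mathcal M$ and $\lambda=\lambda^*$. In that case the spectrum of $G$ on $E$ is symmetric about zero. There is one fixed point if $\dim E$ is odd, and none if it is even.

For self-conjugate $\lambda\neq\mu$, the relation $\lambda=\mu+e_i-e_j$ forces $j=5-i$. This means that one of $a,b$ changes by $\pm1$. For $\lambda=\mu=(a,b,-b,-a)$, the number $r$ is odd exactly when $b=0$. Therefore
\begin{equation}\label{rec}
n_L(a,b)=\sum_\pm\bigl[n_{L-1}(a\pm1,b)+n_{L-1}(a,b\pm1)\bigr]+\delta_{b,0}\,n_{L-1}(a,0).
\end{equation}
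Terms outside $a\ge b\ge0$ are omitted, and $n_0(a,b)=\delta_{a,0}\delta_{b,0}$.

\medskip
\noindent\textbf{5. Solution.}
Let $N_L(x,y)$ be the right-hand side of \eqref{count}, for all $x,y\ge0$. It is symmetric and vanishes at $y=0$. Since $d_L(x)=d_{L-1}(x-1)+d_{L-1}(x+1)$ for $x\geq1$, the number $N_L(x,y)$ is the sum of the four terms $N_{L-1}(x\pm1,y\pm1)$.

These are the four steps in \eqref{rec}. A step to $b>a$ has $y=0$ and drops out. When $b=0$ we have $x=y+1$, and the step to $b=-1$ contributes $N_{L-1}(y,x)=N_{L-1}(x,y)$. This is the last term of \eqref{rec}. The initial values agree, which proves \eqref{count}. Finally, summing over $x>y$ gives $\sum_xd_L(x)\sum_yd_{L+1}(y)$, which is \eqref{total}. \qed

\section{Chiral States}

The same method solves \eqref{chiral}. To \emph{add a domino} to a dominant weight means to raise one entry by $2$, or two equal adjacent entries by $1$, so that the result is dominant. To remove a domino is the inverse operation.

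\begin{theorem}\label{thm:chiral}
The multiplicity of $\lambda$ in the solution space of \eqref{chiral} equals the number of sequences of dominant weights that start at $\lambda^{(0)}$, add $\lfloor L/2\rfloor$ dominoes, then remove $\lfloor(L-1)/2\rfloor$ dominoes, and end at $\lambda$. For odd $L$ the starting weight $\lambda^{(0)}$ is $(0,0,0,0)$ or $(1,0,0,-1)$. For even $L$ it is $(0,0,0,-2)$ or $(0,0,-1,-1)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the reflection $k\mapsto-k \pmod n$. Consider chains in which mirror sites have equal types and opposite $\xi$. From \eqref{tau},
\begin{equation}\label{Sigma}
\Sigma\,\tau(u)\,\Sigma=\tau(u^*)^\dagger.
\end{equation}
By Lemma~\ref{lem}, the solutions of \eqref{chiral} form the sum of the $\Sigma$-invariant multiplets. Steps 2 and 3 above apply with $\Sigma$ in place of $\Pi$, except that $\lambda$ is not conjugated in \eqref{action}.

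Let $p,p'$ both have type $V$. Then $\dim E\le2$, and $\dim E=1$ exactly when $\lambda$ is obtained from $\mu$ by adding a domino. If $\dim E=2$, then $\lambda=\mu+e_i+e_j$ with $i<j$, and both $\mu+e_i$ and $\mu+e_j$ are dominant. By (b), the two eigenvalues of $X_p$ differ by $\mu_i-\mu_j+j-i\ge2$. If $G$ vanished on $E$, then (a) would give $X_p=\mathrm{const}-\frac12P_{pp'}$, whose eigenvalues differ by at most $1$. So $G\neq0$. Since $G$ anticommutes with $P_{pp'}$, its eigenvalues are $\pm g$ with $g\ne0$.

Hence $G$ has simple spectrum on every $E$. The invariant multiplets arise from invariant $\mathcal M$ by adding one domino. By duality, a mirror pair of type $V^*$ removes one domino.

The ABJM chain has $\lfloor L/2\rfloor$ mirror pairs of type $V$ and $\lfloor(L-1)/2\rfloor$ of type $V^*$. Deleting them all leaves the fixed sites $L$ and $2L$, on which $\Sigma=1$. These two sites carry $V\otimes V^*$ for odd $L$ and $V^*\otimes V^*$ for even $L$, which gives the starting weights.
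\end{proof}

\section{Giant Gravitons in ABJM Theory}

Consider two sub-determinants of size $M$, and put $\omega=M/N$. In the twisted-translated frame, their tree-level structure constant with a single-trace operator $\mathcal O$ is a non-zero multiple of $\langle B|\mathcal O\rangle$ \cite{YJKW,Yang}, where
\begin{equation}\label{B}
\langle B|=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{A_j,B_j\in\{1,4\}}\tr\bigl(t^{A_1}\bar t_{B_1}\cdots t^{A_L}\bar t_{B_L}\bigr)\,\langle A_1\bar B_1\cdots A_L\bar B_L| .
\end{equation}
With $\sigma=\mathrm{diag}(1,-1)$, the matrices are $t^1=t$, $t^4=-\sigma t$, $\bar t_4=\bar t$ and $\bar t_1=\sigma\bar t$, where
\begin{equation}
t=\begin{pmatrix}\alpha&-is\\ is&\beta\end{pmatrix},\qquad
\bar t=\begin{pmatrix}\alpha&s\\ s&\beta\end{pmatrix}.
\end{equation}
Here $s=\sqrt\omega$, $\alpha=\sqrt{1-\omega}\,e^{i\theta}$ and $\beta=-\sqrt{1-\omega}\,e^{-i\theta}$. The average over $\theta$ keeps the terms of equal degree in $\alpha$ and $\beta$, and $\alpha\beta=\omega-1$.

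\begin{theorem}\label{thm:giant}
The state $\langle B|$ is integrable if and only if $L\le3$ or $\omega\in\{0,1\}$. For every $L\ge4$ and every $0<\omega<1$, there is an unpaired highest weight eigenstate $|\mathcal O\rangle$ of zero momentum with $\langle B|\mathcal O\rangle\ne0$. It has $K_u=K_v=K_w=2$ for even $L$, and $K_u=K_v=K_w=3$ for odd $L$.
\end{theorem}

The second statement disproves the pairing rule conjectured in \cite{YJKW}. The first shows that no computation with $\langle B|$ at $L\le3$ can detect this. The rotation used in the $L=3$ test of \cite{Yang} depends, as written, on the integration variable $\theta$. That test therefore probes the integrand of \eqref{B} rather than $\langle B|$.

\subsection{The integrable cases}

Expand the trace in \eqref{B} over the eigenvalues $z_k=\pm1$ of $\sigma$. Let $\langle z|$ be the product state with $\langle1|-z_k\langle4|$ on odd sites and $\langle\bar4|+z_k\langle\bar1|$ on even sites. Then
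\begin{equation}\label{Ising}
\langle B|=\sum_{z:\ \sum_kz_k=0}(\omega-1)^{L-\kappa}\,\omega^\kappa\,(-i)^\nu\,\langle z|.
\end{equation}
Here $2\kappa$ is the number of bonds with $z_k\ne z_{k+1}$, and $\nu=\sum_{k\ \mathrm{odd}}z_k$.

A state that is invariant under separate permutations of the odd and of the even sites is a sum of states $(\phi\otimes\bar\chi)^{\otimes L}$. It is therefore integrable \cite{Yang}. This applies to \eqref{Ising} whenever the weight depends only on $\nu$, which is the case for $\omega=1$ and for $L\le2$. For $\omega=0$ the sum vanishes.

Now let $L=3$. For $\nu=\pm3$ there is one configuration each. For $\nu=\pm1$ each sublattice has one minority spin. Then $\kappa=2$ if these two spins are neighbours, and $\kappa=1$ otherwise. Define
\begin{equation}
\langle\Delta|=\sum_{z:\ z_{2j}=-z_{2j-1}}(-i)^\nu\langle z|=(2i)^3\bigl(\langle1\bar1|+\langle4\bar4|\bigr)^{\otimes3}.
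\end{equation}
Each configuration with neighbouring minority spins occurs exactly once in $\langle\Delta|+\langle\Delta|\Sigma$, and the other configurations with $\nu=\pm1$ do not occur. Subtracting a suitable multiple of this sum from $\langle B|$ leaves a weight that depends only on $\nu$.

The state $\langle\Delta|$ is an $SU(4)$ rotation of the $q=2$ domain wall state, which is integrable \cite{Gombor21,GK}. By \eqref{Sigma}, $\Sigma$ maps paired multiplets to paired multiplets. Hence $\langle B|$ is integrable at $L=3$.

\subsection{Unpaired states with non-zero overlap}

\textbf{Main idea}: We apply the lowest odd charge to a highest weight vector in which every component contains a flavour $2$ or $3$. The state $\langle B|$ sees neither flavour. Only the terms that annihilate a neighbouring pair $2\bar2$ or $3\bar3$ contribute, and they reduce to a $2\times2$ trace that depends only on the parity of $L$.

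Define
\begin{equation}
h_l=\tfrac12\bigl(K_{l,l+1}K_{l+1,l+2}+K_{l+1,l+2}K_{l,l+1}\bigr)-P_{l,l+2},\qquad
\mathcal Q=\sum_{l=1}^{2L}(-1)^{l+1}h_l .
\end{equation}
Differentiating \eqref{tau} gives the known Hamiltonian \cite{MZ}
\begin{equation}
\tau'(0)\tau(0)^{-1}=\sum_{l\ \mathrm{odd}}\bigl(S_{l,l+1}P_{l,l+2}+1\bigr)S_{l,l+1}^{-1}=\sum_{l\ \mathrm{odd}}\bigl(\tfrac12-h_l\bigr).
\end{equation}
Conjugation by $\Pi$ turns the odd windows into the even ones. So $\mathcal Q$ belongs to $\mathcal A$ and is odd under $\Pi$. It is a scalar on each multiplet and vanishes on the paired ones.

Let $L\ge4$ and $\ell=2\lceil L/2\rceil+1$. Write $|1\wedge A\wedge B\rangle$ for the signed sum over the six permutations of three labels, and set
\begin{equation}
|\Phi\rangle=\sum_{A,B}|1\wedge A\wedge B\rangle_{1,\ell,\ell+2}\,|\bar A\rangle_2\,|\bar B\rangle_4\otimes|\text{rest}\rangle .
\end{equation}
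In $|\text{rest}\rangle$ the odd sites are $|1\rangle$ and the even sites are $|\bar4\rangle$. The only exception is that, for odd $L$, the sites $L,L+1$ carry $|\delta\rangle$. Each of the six terms is a product of singlets and vacuum sites. Thus $\Phi$ is a highest weight vector with $K_u=K_v=K_w=2$ for even $L$ and $3$ for odd $L$.

Every component of $\Phi$ has $A\in\{2,3\}$ or $B\in\{2,3\}$. One term of $\mathcal Q$ can remove at most one pair $c\bar c$ with $c\in\{2,3\}$, and only from neighbouring sites. For $L\ge5$, the contributing components are therefore
\begin{equation}\label{comp}
\sum_{c=2,3}|c\bar c\rangle_{1,2}\,|\bar4\rangle_4\,\bigl(|4,1\rangle-|1,4\rangle\bigr)_{\ell,\ell+2}\otimes|\text{rest}\rangle .
\end{equation}
The pair is removed by $\frac12K_{23}K_{12}$ or by $-\frac12K_{2L,1}K_{12}$. These act as
\begin{equation}
|c\,\bar c\,1\rangle_{1,2,3}\mapsto\tfrac12|1\rangle_1|\delta\rangle_{2,3},\qquad
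|\bar4\,c\,\bar c\rangle_{2L,1,2}\mapsto-\tfrac12|\delta\rangle_{2L,1}|\bar4\rangle_2 .
\end{equation}

In the trace \eqref{B}, a vacuum cell gives $F=t\bar t$. A singlet on an even--odd bond gives $\Gamma=[\sigma,\bar t]\,t$, and a singlet on an odd--even bond gives $D=[t,\sigma]\,\bar t$. After the sum over $c$, the two terms above combine into $C=[F,t\Gamma\bar t]$. The antisymmetric pair in \eqref{comp} gives $[F,\sigma]$. With $m=\lfloor(L-4)/2\rfloor$, and with $\varepsilon=0$ for even $L$ and $\varepsilon=1$ for odd $L$,
\begin{equation}\label{trace}
\langle B|\mathcal Q|\Phi\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\tr\bigl(C\,F^mD^\varepsilon\,[F,\sigma]\,F^m\bigr).
\end{equation}
Since $\det F=1$, the Cayley--Hamilton theorem gives $F[F,Y]F=[F,Y]$ for every matrix $Y$. Hence $F^mCF^m=C$, and the powers of $F$ drop out of \eqref{trace}.

The matrices are
\begin{gather}
F=\begin{pmatrix}\alpha^2-i\omega&s(\alpha-i\beta)\\ s(i\alpha+\beta)&\beta^2+i\omega\end{pmatrix},\qquad
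D=2is\begin{pmatrix}s&\beta\\ \alpha&s\end{pmatrix},\\
t\Gamma\bar t=4i\omega F+2s\begin{pmatrix}-s&-\beta\\ \alpha&s\end{pmatrix},\\
C=2s\begin{pmatrix}s(\alpha^2+\beta^2)&(1+\omega)\alpha+\beta^3\\ -(1+\omega)\beta-\alpha^3&-s(\alpha^2+\beta^2)\end{pmatrix}.
\end{gather}
They give
\begin{align}
\tr\bigl(C[F,\sigma]\bigr)&=4\omega\Bigl[(i\alpha+\beta)\bigl((1+\omega)\alpha+\beta^3\bigr)+(\alpha-i\beta)\bigl((1+\omega)\beta+\alpha^3\bigr)\Bigr],\\
\tr\bigl(CD[F,\sigma]\bigr)&=16i\omega^2\Bigl[(i\alpha+\beta)(\omega\alpha+\beta^3)+(\alpha-i\beta)(\omega\beta+\alpha^3)\Bigr].
\end{align}
Only the terms proportional to $\alpha\beta$ survive the average.

For $L=4$ we have $\ell=5$, so a pair $c\bar c$ can also sit on sites $4,5$. The reflection about site 3 exchanges this contribution with \eqref{comp}. It preserves $\Phi$ and $\mathcal Q$, and by \eqref{Ising} it preserves $\langle B|$. The result is therefore doubled. Altogether,
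\begin{equation}\label{result}
\langle B|\mathcal Q|\Phi\rangle=\begin{cases}
-16\,\omega(1-\omega^2),&L=4,\\
-8\,\omega(1-\omega^2),&L\ge6\text{ even},\\
-32i\,\omega^3(1-\omega),&L\ge5\text{ odd}.
\end{cases}
\end{equation}

This is non-zero for all $0<\omega<1$. Expand $\Phi$ in highest weight eigenstates of the same weight. At least one of them, $|\mathcal O\rangle$, has both $\mathcal Q|\mathcal O\rangle\ne0$ and $\langle B|\mathcal O\rangle\ne0$. The first property shows that it is unpaired. The two-site shift is a scalar on each multiplet by Lemma~\ref{lem}, and it fixes $\langle B|$. So the second property shows that $|\mathcal O\rangle$ has zero momentum. This proves Theorem~\ref{thm:giant}. \qed

\section{Conclusion}

We have determined, for every length, the $SU(4)$ content of the spaces of achiral and chiral integrable boundary states of the ABJM chain. The achiral multiplets are as numerous as the pairs of Heisenberg multiplets of lengths $L$ and $L+1$. For giant gravitons, the exact result \eqref{result} shows that every non-maximal size breaks integrability from $L=4$ on, and that the pairing rule fails for the structure constants.

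The classification identifies the solution space as a sum of transfer matrix eigenspaces and counts them. It does not show that the MPS obtained from $K$ matrices span this space, and we leave that question open. The giant graviton results concern the tree-level state \eqref{B}.

\appendix
\section{An Example}

For $L=3$ we have $d_3(2)=2$, $d_3(4)=1$ and $d_4(1)=2$, $d_4(3)=3$, $d_4(5)=1$. Formula \eqref{count} gives
\begin{center}
\begin{tabular}{c|cccccc}
$(K_u,K_w,K_v)$&$(0,0,0)$&$(1,0,1)$&$(1,1,1)$&$(2,1,2)$&$(2,2,2)$&$(3,3,3)$\\\hline
dimension&300&175&84&20&15&1\\
$n_3$&1&2&3&2&6&4
\end{tabular}
\end{center}
These numbers agree with the solutions tabulated in \cite{GK}, except that only one solution is listed there for $(2,1,2)$. The number in that sector must be even. The representation occurs eight times in the chain, and $\Pi$ groups its unpaired multiplets in twos.

For $L=2$, Theorem~\ref{thm:achiral} gives six achiral multiplets, as in the complete list of \cite{GK}. Theorem~\ref{thm:chiral} gives six chiral multiplets. Their weights are $(2,0,0,-2)$, $(1,1,0,-2)$, $(2,0,-1,-1)$, $(1,1,-1,-1)$, and the singlet twice. These match the six entries of that list whose three Baxter polynomials each have definite parity.

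\begin{thebibliography}{99}
\bibitem{JKV} Y.~Jiang, S.~Komatsu, E.~Vescovi, Structure constants in $\mathcal N=4$ SYM at finite coupling as worldsheet $g$-function, arXiv:1906.07733.
\bibitem{CMKZ} G.~Chen, R.~de Mello Koch, M.~Kim, H.~J.~R.~Van Zyl, Structure constants of heavy operators in ABJM/ABJ theory, arXiv:1909.03215.
\bibitem{YJKW} P.~Yang, Y.~Jiang, S.~Komatsu, J.-B.~Wu, Three-point functions in ABJM and Bethe ansatz, arXiv:2103.15840.
\bibitem{MZ} J.~A.~Minahan, K.~Zarembo, The Bethe ansatz for superconformal Chern--Simons, arXiv:0806.3951.
\bibitem{BR} D.~Bak, S.-J.~Rey, Integrable spin chain in superconformal Chern--Simons theory, arXiv:0807.2063.
\bibitem{PPV} L.~Piroli, B.~Pozsgay, E.~Vernier, What is an integrable quench?, arXiv:1709.04796.
\bibitem{GB} T.~Gombor, Z.~Bajnok, Boundary states, overlaps, nesting and bootstrapping AdS/dCFT, arXiv:2004.11329.
\bibitem{Yang} P.~Yang, Integrable boundary states from maximal giant gravitons in ABJM theory, arXiv:2208.12010.
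\bibitem{Gombor21} T.~Gombor, On exact overlaps for $\mathfrak{gl}(N)$ symmetric spin chains, arXiv:2110.07960.
\bibitem{GK} T.~Gombor, C.~Kristjansen, Overlaps for matrix product states of arbitrary bond dimension in ABJM theory, arXiv:2207.06866.
\bibitem{Gombor24} T.~Gombor, Exact overlaps for ``all'' integrable matrix product states of rational spin chains, arXiv:2410.23282.
\bibitem{WY} J.-B.~Wu, P.~Yang, Three-point functions in Aharony--Bergman--Jafferis--Maldacena theory and integrable boundary states, arXiv:2408.03643.
\bibitem{LW} Y.~Liu, J.-B.~Wu, Chiral integrable boundary states in the $SU(4)$ alternating spin chain, arXiv:2507.03489.
\bibitem{LBSW} Y.~Liu, N.~Bai, M.-Z.~Shao, J.-B.~Wu, Chiral integrable boundary states of ABJM spin chain from reflection equations, arXiv:2602.01697.
\bibitem{BYS} N.~Bai, H.~Yang, M.-Z.~Shao, Solving for the integrable boundary states of the ABJM spin chain from $KT$-relations, arXiv:2607.04203.
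\bibitem{AC} V.~Alba, P.~Calabrese, The quench action approach in finite integrable spin chains, arXiv:1512.02213.
\bibitem{EGR} S.~Ekhammar, N.~Gromov, P.~Ryan, Boundary overlaps from functional separation of variables, arXiv:2312.11612.
\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$, arXiv:1303.1578.
\bibitem{CFR} A.~Chervov, G.~Falqui, L.~Rybnikov, Limits of Gaudin algebras, quantization of bending flows, Jucys--Murphy elements and Gelfand--Tsetlin bases, arXiv:0710.4971.
\bibitem{White} N.~White, The monodromy of real Bethe vectors for the Gaudin model, arXiv:1511.04740.
\bibitem{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, A.~Weekes, Crystals and monodromy of Bethe vectors, arXiv:1708.05105.
\bibitem{MT} J.~M.~Maillet, V.~Terras, On the quantum inverse scattering problem, arXiv:hep-th/9911030.
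\end{thebibliography}

\end{document}
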